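# A short proof of stable super-resolution of images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eftekhari, Bendory and Tang proved that every nonnegative measure on the square that fits noisy tensor-product measurements is close to the true measure in the generalized Wasserstein distance. We prove their theorem with three short elementary lemmas. The proof uses only the Chebyshev property, so all of their $\mathcal C^*$-system hypotheses can be dropped, and $2K+1$ functions per axis suffice in place of $2K+2$. Their explicit constants are recovered, and the argument works in every dimension.

## 1. Introduction

### 1.1 Setting

Let $I=[0,1]$ and $K\ge1$. Measures are finite Borel measures on $I^2$, and $\|\mu\|$ is the total variation norm.

Continuous functions $\phi_1,\dots,\phi_M:I\to\mathbb R$ form a *Chebyshev system* if the column vector $\phi=(\phi_1,\dots,\phi_M)^{\mathsf T}$ satisfies
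$$\det[\phi(\tau_1),\dots,\phi(\tau_M)]>0\qquad\text{whenever }\tau_1<\dots<\tau_M .$$
The measurements of $\mu$ form the $M\times M$ matrix $\Phi\mu=\int\Phi\,d\mu$, where $\Phi(t,s)=\phi(t)\phi(s)^{\mathsf T}$.

The *generalized Wasserstein distance* between nonnegative measures is
$$d(\mu,\nu)=\inf\big(\|\mu-\mu'\|+d_{\rm W}(\mu',\nu')+\|\nu-\nu'\|\big).$$
The infimum is over nonnegative $\mu',\nu'$ of equal mass, and $d_{\rm W}$ is the optimal transport cost for the $\ell_1$ distance. Directly from the definition,
$$\big|\|\mu\|-\|\nu\|\big|\le d(\mu,\nu)\le\|\mu\|+\|\nu\|.$$
The only result that our proof quotes is that $d$ is a metric [4].

The recovery problem of [1] is as follows.

- The unknown is an arbitrary measure $x\ge0$. We observe $y$ with $\|y-\Phi x\|_{\rm F}\le\delta$.
- The estimate $\hat x$ is any nonnegative measure with $\|y-\Phi\hat x\|_{\rm F}\le\delta'$.
- The measurement map is *$L$-Lipschitz*: $\|\Phi\mu-\Phi\nu\|_{\rm F}\le L\,d(\mu,\nu)$ for all $\mu,\nu\ge0$.
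- For $\varepsilon\in(0,1/2]$, the measure $x_{K,\varepsilon}$ is a best $d$-approximation of $x$ among nonnegative, $K$-sparse, $\varepsilon$-separated measures. Separation means that, in each coordinate, the atoms keep distance $\varepsilon$ from one another and from $0$ and $1$. The *residual* is $R=d(x,x_{K,\varepsilon})$.

### 1.2 Previous results

The main theorem of Eftekhari, Bendory and Tang [1, §2.2, "Arbitrary measure with noise"] is the bound
$$d(x,\hat x)\le c_1\delta+c_2(\varepsilon)+c_3R. \tag{1}$$
The constants depend on $x$, $\varepsilon$ and $\phi$, and $c_2(0)=0$. They are given by formulas in terms of two dual certificates; see Section 3.

That theorem assumes a Chebyshev system with $M\ge2K+2$. It also assumes that each of $2^{K+1}+3K$ step functions, when adjoined to $\phi$, gives a "$\mathcal C^*$-system". This is a condition on the signs of determinants, and the decay rates of their minors, along coalescing sequences of points.

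The proof builds on the one-dimensional theory of Eftekhari, Tanner, Thompson, Toader and Tyagi [2]. One certificate, a sum over all $2^K$ subsets of the atoms, controls the error away from the atoms. A second controls the error near them. Kurmanbek and Robeva [3] extended this scheme, with the same kind of hypotheses, to all dimensions. I know of no simpler proof of (1) in the literature. Earlier, Doukhan and Gamboa [8] proved related estimates for probability measures in the Prokhorov metric.

**The tolerance $\delta'$.** The statement in [1] prints the condition $\delta'\ge(1+LR)\delta$, whereas its proof sets $\delta'=\delta+LR$. Some upper bound on $\delta'$ is necessary in (1). Indeed, $x+a\delta_\theta$ is at distance $a$ from $x$, and it is feasible once $\delta'$ is large. We prove a bound for every $\delta'$, which gives (1) for both values.

### 1.3 What is new

**Theorem A.** *Let $\phi$ be a Chebyshev system with $M\ge2K+1$. Let $\Theta\subset I^2$ have at most $K$ points, and let $\eta>0$. There is a finite constant $C=C(\phi,\Theta,\eta)$ such that*
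$$d(\chi,z)\le C\,\|\Phi z-\Phi\chi\|_{\rm F}+\eta\|\chi\| \tag{2}$$
*for every measure $\chi\ge0$ supported in $\Theta$ and every measure $z\ge0$.*

**Theorem B.** *In the recovery problem above, let $\phi$ be a Chebyshev system with $M\ge2K+1$. Let $\eta>0$, and let $C$ be any constant for which (2) holds with $\Theta=\operatorname{supp}x_{K,\varepsilon}$. Then, for every $\delta'\ge0$,*
$$d(x,\hat x)\le C(\delta+\delta')+\eta\|x_{K,\varepsilon}\|+(1+LC)R, \tag{3}$$
*and $\|x_{K,\varepsilon}\|\le\|x\|+R\le2\|x\|$.*

*In particular, take $\eta=\varepsilon/2$. If $\delta'\le\delta+LR$, then (1) holds with*
$$c_1=2C,\qquad c_2(\varepsilon)=\varepsilon\|x\|,\qquad c_3=1+2LC .$$
*If $\delta'=(1+LR)\delta$, the same holds with $c_1=(2+LR)C$.*

The simplification comes from one change. The earlier proofs need polynomials that lie above a step function and *touch* it at the atoms, and the $\mathcal C^*$-conditions serve to produce these. We leave a small gap at every atom. Any interpolant is then above the step function near the atoms, by continuity. Adding a large multiple of one nonnegative polynomial puts it above the step function everywhere. The gap costs an arbitrarily small multiple of the mass, and (1) already contains such a term.

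The ingredients have classical sources. Lemma 1 is the easy part of Krein's construction of nonnegative polynomials with prescribed zeros [5, Ch. I, §5]. Lemma 2 is the argument behind Korovkin's theorem [6], a theorem that Micchelli [7] extended to Chebyshev spaces of any dimension. Lemma 3 merges the near and far estimates of [1, 2] into one inequality. A polynomial vanishing on a whole grid, as in (5) below, is mentioned in [1, §4.2] for the noiseless problem with $\phi_1\equiv1$, and is set aside there.

## 2. The proof

Let $U$ be the span of the $\phi_m$, and let $V$ be the span of the products $\phi_m(t)\phi_n(s)$. The Chebyshev property implies that $U$ interpolates arbitrary data at up to $M$ points, and that a nonzero element of $U$ has fewer than $M$ zeros.

For $P=\sum b_{mn}\phi_m(t)\phi_n(s)\in V$, put $\|P\|_V=\|b\|_{\rm F}$. By Cauchy–Schwarz, every signed measure $h$ satisfies
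$$\int P\,dh=\langle b,\Phi h\rangle\le\|P\|_V\,\|\Phi h\|_{\rm F}.$$

**Lemma 1.** *If $T\subset I$ and $2|T|+1\le M$, then some nonzero $q\in U$ is nonnegative on $I$ and vanishes on $T$.*

*Proof.* Enlarge $T$ to $t_1<\dots<t_n$, where $n=\lfloor(M-1)/2\rfloor$. For $0<u_1<v_1<\dots<u_n<v_n<1$, define $D\in U$ by
$$D(t)=\det[\phi(t),\phi(u_1),\phi(v_1),\dots,\phi(u_n),\phi(v_n),\phi(1)],$$
omitting the last column if $M$ is odd. Suppose that $t<1$ lies in none of the intervals $[u_i,v_i]$. Sorting the columns moves the first column past an even number of others, so $D(t)>0$.

Now let $u_i,v_i\to t_i$ for all $i$. Since $U$ is finite-dimensional, $D/\|D\|_\infty$ converges uniformly along a subsequence to some nonzero $q\in U$. From $D(u_i)=0$ we get $q(t_i)=0$. Also $q\ge0$ outside the finite set $\{t_1,\dots,t_n,1\}$, and hence everywhere by continuity. ∎

The function $q$ may have further zeros. They will do no harm.

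**Lemma 2.** *Let $W$ be a linear space of continuous functions on a compact space $Y$. Let $Q\in W$ be nonnegative, and suppose that $W$ interpolates arbitrary data on the zero set $Z$ of $Q$. Then for every bounded upper semicontinuous $f:Y\to\mathbb R$ and every $\alpha>0$, there is $P\in W$ with*
$$P\ge f\ \text{ on }Y,\qquad P=f+\alpha\ \text{ on }Z.$$

*Proof.* Choose $P_0\in W$ equal to $f+\alpha$ on $Z$. The set $E=\{f\ge P_0\}$ is compact and misses $Z$, so $Q$ is bounded away from zero on $E$. Take
$$P=P_0+\lambda Q,\qquad \lambda=\sup_E\frac{f-P_0}{Q}\in[0,\infty),$$
with $\lambda=0$ if $E$ is empty. On $E$ we have $P\ge f$ by the choice of $\lambda$. Off $E$ we have $P\ge P_0>f$. ∎

Write $\Theta=\{\theta_k\}$. Fix pairwise disjoint sets $B_k\ni\theta_k$, open in $I^2$, such that each point of $B_k$ is within $\ell_1$ distance $r$ of $\theta_k$. Such sets exist for every $r>0$. For a set $J$ of indices, define
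$$f_J=-1\ \text{ on }\bigcup_{k\in J}B_k,\qquad f_J=1\ \text{ elsewhere}.$$
These finitely many step functions are upper semicontinuous, because the $B_k$ are open.

**Lemma 3.** *Let $\alpha\ge0$. Suppose that for each $J$ there is $P_J\in V$ with*
$$P_J\ge f_J\ \text{ on }I^2,\qquad P_J\le f_J+\alpha\ \text{ on }\Theta. \tag{4}$$
*Then (2) holds with $C=\max_J\|P_J\|_V$ and $\eta=r+\alpha$.*

*Proof.* Put $a_k=\chi(\{\theta_k\})$, $w_k=z(B_k)$ and $m_k=\min(a_k,w_k)$. We match mass $m_k$ inside each $B_k$ and discard the rest. That is, in the definition of $d(\chi,z)$ we take
$$\chi'=\sum_k m_k\delta_{\theta_k},\qquad z'=\sum_{k:\,w_k>0}\frac{m_k}{w_k}\,z|_{B_k}.$$
Then $d_{\rm W}(\chi',z')\le r\|\chi\|$. With $J=\{k:w_k\le a_k\}$, the discarded mass is
$$\|\chi-\chi'\|+\|z-z'\|=\sum_k|w_k-a_k|+z\Big(I^2\setminus\bigcup_kB_k\Big)=\int f_J\,d(z-\chi).$$
Since $z$ and $\chi$ are nonnegative and $\chi$ is supported in $\Theta$, condition (4) gives
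$$\int f_J\,d(z-\chi)\le\int P_J\,d(z-\chi)+\alpha\|\chi\|\le C\|\Phi z-\Phi\chi\|_{\rm F}+\alpha\|\chi\|.$$
Adding the transport cost proves (2). ∎

**Proof of Theorem A.** Apply Lemma 1 to the two coordinate projections of $\Theta$. This gives nonnegative $q_1,q_2\in U$ whose zero sets $Z_1,Z_2$ each have fewer than $M$ points and satisfy $\Theta\subseteq Z_1\times Z_2$.

Lemma 2, with $W=U$, $Q=q_1$ and $f\equiv1$, gives $p\in U$ with $p\ge1$. Therefore
$$Q(t,s)=q_1(t)p(s)+p(t)q_2(s) \tag{5}$$
is a nonnegative element of $V$ whose zero set is exactly $Z_1\times Z_2$.

The space $V$ interpolates arbitrary data on this grid. Indeed, for each grid point, a product of two interpolants from $U$ equals $1$ there and $0$ at the other grid points.

Take $r=\alpha=\eta/2$. Lemma 2, with $W=V$ and $f=f_J$, gives polynomials $P_J$ satisfying (4). Lemma 3 now gives (2). ∎

**Proof of Theorem B.** Let $\chi=x_{K,\varepsilon}$. Then
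$$\|\Phi\hat x-\Phi\chi\|_{\rm F}\le\|\Phi\hat x-y\|_{\rm F}+\|y-\Phi x\|_{\rm F}+\|\Phi x-\Phi\chi\|_{\rm F}\le\delta'+\delta+LR .$$
By the triangle inequality and (2),
$$d(x,\hat x)\le R+d(\chi,\hat x)\le R+C(\delta'+\delta+LR)+\eta\|\chi\|,$$
which is (3).

For every $a>0$, the measure $a\chi$ competes in the definition of $x_{K,\varepsilon}$. Hence $R\le d(x,a\chi)\le\|x\|+a\|\chi\|$, and letting $a\to0$ gives $R\le\|x\|$. Thus $\|\chi\|\le\|x\|+R\le2\|x\|$. The two special cases follow by substitution. ∎

This completes the proof of (1).

## 3. The original constants also follow

This section is not needed for Theorems A and B. It checks that nothing quantitative has been lost. The constants in [1] are
$$c_1=32\|b\|_{\rm F}+6\|b^0\|_{\rm F},\qquad c_2=(\varepsilon+3\alpha)\|x\|,\qquad c_3=1+Lc_1. \tag{6}$$

To describe them, let $\Theta=\operatorname{supp}x_{K,\varepsilon}$. Let $B_k$ be the open square around $\theta_k$ of half-side $\varepsilon/2$, the size used in the statement of that theorem. These squares are disjoint, and we may take $r=\varepsilon$. In (6), $\alpha\in[0,1]$, and $b,b^0$ are the coefficient matrices of certificates $Q^{\rm far},Q^0\in V$ with the following properties.

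- $Q^{\rm far}\ge0$ everywhere, $Q^{\rm far}=0$ on $\Theta$, and $Q^{\rm far}\ge2^{K-2}\ge\frac12$ outside $\bigcup_kB_k$.
- For a given sign pattern $J$, we have $Q^0\ge-1$ everywhere, $Q^0\ge1$ on $B_k$ for $k\notin J$, and $Q^0\le f_J+\alpha$ on $\Theta$.

Since the constants must not depend on $\hat x$, we read $\|b^0\|_{\rm F}$ and $\alpha$ as their maxima over the sign patterns.

Given *any* such certificates, $P_J=Q^0+4Q^{\rm far}$ satisfies (4). By Lemma 3, we may therefore use
$$C=4\|b\|_{\rm F}+\|b^0\|_{\rm F},\qquad \eta=\varepsilon+\alpha$$
in Theorem B.

The corner $(0,0)$ lies outside the squares. The Lipschitz condition, applied to $\delta_{(0,0)}$ and the zero measure, thus gives
$$\tfrac12\le Q^{\rm far}(0,0)\le\|b\|_{\rm F}\,\|\Phi(0,0)\|_{\rm F}\le L\|b\|_{\rm F}.$$
Since $\eta\le3/2$, it follows that
$$\eta\|x_{K,\varepsilon}\|\le\eta\|x\|+\eta R\le\eta\|x\|+3L\|b\|_{\rm F}R.$$
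For $\delta'=\delta+LR$, the value for which (6) is derived in [1], inequality (3) now yields
$$d(x,\hat x)\le\big(8\|b\|_{\rm F}+2\|b^0\|_{\rm F}\big)\delta+(\varepsilon+\alpha)\|x\|+\big(1+11L\|b\|_{\rm F}+2L\|b^0\|_{\rm F}\big)R .$$
Each of these three constants is at most its counterpart in (6).

## 4. Complements

**Exact recovery, and sharpness of $2K+1$.** If $\Phi z=\Phi\chi$, letting $\eta\to0$ in (2) gives $z=\chi$. This is the noiseless result of [1], now with atoms allowed on the boundary.

Theorem A fails whenever $M\le2K$. Take a nontrivial relation $\sum_i\beta_i\phi(\tau_i)=0$ among $M+1$ distinct points. After a change of sign, at most $K$ of the $\beta_i$ are negative. The negative and positive parts of $\sum_i\beta_i\delta_{(\tau_i,1/2)}$ are then distinct measures $\chi,z$ with equal measurements, and $\chi$ has at most $K$ atoms.

**Every dimension.** On $I^N$, with a possibly different Chebyshev system on each axis, replace (5) by
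$$Q(t_1,\dots,t_N)=\sum_{i=1}^Nq_i(t_i)\prod_{j\ne i}p_j(t_j).$$
Its zero set is $Z_1\times\dots\times Z_N$, and nothing else in Section 2 changes. So the stability bound of [3] also holds with $M\ge2K+1$ and without its $T^*$-system hypotheses.

**The constant can be chosen independently of $\Theta$.** Fix a tuple $(\theta_k)\in(I^2)^K$, with repetitions allowed, and let $C$ be its constant in (2). Consider the open set of tuples $(\theta'_k)$ such that
$$\|\theta'_k-\theta_k\|_1+C\|\Phi(\theta'_k)-\Phi(\theta_k)\|_{\rm F}<\eta\qquad\text{for all }k.$$
Compare $\sum a_k\delta_{\theta'_k}$ with $\sum a_k\delta_{\theta_k}$ by the triangle inequality. This shows that (2) holds for every such tuple, with constants $C$ and $2\eta$. Finitely many of these open sets cover the compact space $(I^2)^K$. Starting from $\eta/2$, we obtain a constant in Theorem A that depends only on $\phi$, $K$ and $\eta$.

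In particular, for $\delta'\le\delta+LR$, the constants $c_1$ and $c_3$ can be chosen independently of $x$. As in [1], no rate is claimed for their growth as $\varepsilon\to0$.

**The gap $\alpha>0$ is needed.** Let $w(t)=1-|t-\frac12|$ and $\phi_m(t)=w(t)t^{m-1}$. This is a Chebyshev system of Lipschitz functions. Take $\Theta=\{(\frac12,\frac12)\}$ and $J=\emptyset$. A solution of (4) with $\alpha=0$ would satisfy $P_J(t,\frac12)=w(t)g(t)$, where $g$ is an algebraic polynomial with
$$g(\tfrac12)=1,\qquad g(t)\ge 1/w(t)\ge1+|t-\tfrac12|.$$
No differentiable function has these properties. Theorems A and B therefore cover systems for which the touching certificates of the earlier proofs do not exist.
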